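# Entanglement Transitions from Self-Duality of Quantum-Jump Trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quantum Ising chain monitored by quantum jumps of σᶻ and σˣσˣ has an entanglement transition, with Born probabilities and no post-selection. The bulk state converges to a pure Gaussian state determined by the measurement record, and its entropy is subextensive at every rate. At the Kramers–Wannier self-dual point there is no Zeno phase, however strong the monitoring. The entropy diverges with size and time, and the purity missing from a local record of size R decays no faster than 1/R. When one monitor dominates, an area law holds. For every transverse field, a singularity of the entanglement separates the two area-law regions.

---

Unitary evolution spreads entanglement and local measurements remove it. Their competition can change how the entropy of a typical quantum trajectory scales [1]. For free fermions the volume law is expected to be unstable at any measurement rate [2]. The question is then whether anything survives between it and the area law of the Zeno regime.

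Turkeshi, Dalmonte, Fazio and Schirò [3] studied this for the Ising chain under quantum jumps. They postulated that the quasiparticles of the non-Hermitian Hamiltonian are reset at their decay rates, and obtained a logarithmic entropy when a rate vanishes linearly. The postulate is not derived from the Born rule, and their erratum leaves the phase diagram unsettled. Later work found that jumps can change the no-click scaling [4], and replica field theory predicts a (ln L)² phase [5].

With two competing monitors, simulations show two area-law phases separated by criticality [6]. Fava et al. [5] argued that symmetry under a one-site Majorana translation forces nontrivial entanglement. The exact results rest on a mapping of projective circuits to loop models [7], which does not extend to Hamiltonian dynamics. Related Lieb–Schultz–Mattis constraints are known for ground states of disordered chains [8], where the disorder is prescribed. A trajectory generates its own disorder, and could remember its initial state forever and so break the symmetry.

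In this Letter we exclude that possibility and prove the transition. We know of no earlier proof that Born-rule trajectories of a Hamiltonian free-fermion chain violate the area law at a fixed measurement rate.

***Dynamics and Measurement Protocol —*** Take an open chain of L spins, with Majorana operators $\chi_1,\dots,\chi_{2L}$. Set $b_a=i\chi_a\chi_{a+1}$, so that $b_{2j-1}=\sigma^z_j$ and $b_{2j}=\sigma^x_j\sigma^x_{j+1}$. The Hamiltonian and jump operators are

$$H=-J\sum_j\sigma^x_j\sigma^x_{j+1}-h\sum_j\sigma^z_j,\qquad n_a=\frac{1+b_a}{2}.$$

The jump $n_a$ has rate $\gamma_a$, equal to $\gamma_z$ for odd $a$ and $\gamma_x$ for even $a$. We assume $\gamma_z>0$ and $(J,\gamma_x)\neq(0,0)$. The protocol of Ref. [3] is $\gamma_x=0$. The duality $a\to a+1$ exchanges $J\leftrightarrow h$ and $\gamma_x\leftrightarrow\gamma_z$.

A record ω lists the jumps. Its Kraus operator $K_\omega$ alternates these jumps with evolution under $H_{\rm eff}=H-\frac i2\sum_a\gamma_an_a$. Its probability is $\|K_\omega\psi_0\|^2d\omega$, where $d\omega$ has a factor $\gamma_a\,dt$ for each jump.

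The initial state $\psi_0$ is any pure Gaussian state. The state stays Gaussian [9], so the antisymmetric matrix $M_{ab}=\langle i\chi_a\chi_b\rangle$, $a\ne b$, is orthogonal. For such matrices and their blocks, $\|\cdot\|$ is the Hilbert–Schmidt norm.

Let X be the block of M linking an interval to its complement, with singular values $s_1\ge s_2\ge\cdots$. The entanglement entropy is $S=\sum_k\varphi(s_k^2)$, where $2\varphi(x)$ is the binary entropy of $(1+\sqrt{1-x})/2$. We use the elementary bounds

$$\tfrac{\ln2}{2}\,x\le\varphi(x)\le\tfrac{\ln2}{2}\sqrt x,\qquad \varphi'(x)\ge\tfrac14. \tag{1}$$

***The Stationary Trajectory and Its Memory —*** In the *bulk limit* we observe a fixed space-time window ending at time t. Both t and the distances to the two ends of the chain tend to infinity, at arbitrary relative speeds.

**Theorem 1.** *There are a law P of records on $\mathbb Z\times(-\infty,0]$ and an orthogonal antisymmetric matrix $M^\infty$ on $\ell^2(\mathbb Z)$, which is a function of the record, with these properties.*

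*(a) For every initial state, the record and M(t) converge in law in the bulk limit to the P-record and $M^\infty$.*

*(b) The shift by two Majorana sites preserves P, is mixing, and translates $M^\infty$. If $\gamma_x>0$, the shift by one site maps $(P,M^\infty)$ to the same pair at the dual parameters.*

*(c) The mean entropy $\overline S(\ell)$ of ℓ consecutive spins in $M^\infty$ is $o(\ell)$.*

By subadditivity, there is therefore no volume law as $L,t\to\infty$. This includes the model of Ref. [3] at every field and rate.

Let $B_a(R)$ be the record within distance R of $a$ during the last R units of time. Define the *memory*

$$m_R=\max_a\Big[1-\sum_{|b-a|\le R}\mathbb E\big(\mathbb E[M^\infty_{ab}\mid B_a(R)]\big)^2\Big]. \tag{2}$$

This is the purity missed by an observer who sees only the local record. Orthogonality and martingale convergence give $m_R\downarrow0$. It plays the role of the fraction of quasiparticles not yet reset in Ref. [3], where a 1/t decay of that fraction produces the logarithm.

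***Self-Duality Excludes the Zeno Phase —*** Write $Q(r)=\mathbb E\sum_{|b|>r}(M^\infty_{0b})^2$ for the weight of correlations longer than r.

**Theorem 2.** *Let J = h and $\gamma_x=\gamma_z>0$.*

*(a) The half-line entropy of $M^\infty$ is infinite almost surely. For every initial state, the entropy of the first ℓ spins tends to infinity in probability as $t,\ \ell,\ L-\ell\to\infty$.*

*(b) There is c > 0 such that, for all integers $1\le r\le R$,*

$$R\,Q(r)+r\,m_R\ge c. \tag{3}$$

*In particular, $m_R\ge c/(2R)$ for every R.*

We prove (a) here, using the ℤ₂ index of fermionic chains [10]. Cut between the Majoranas x and x+1. Let $D_x$ be the left diagonal block of $M^\infty$ and $X_x$ the off-diagonal block. Orthogonality gives

$$X_xX_x^T=1+D_x^2.$$

Suppose $\|X_x\|<\infty$. Moving the cut changes one row and one column, so this holds for all x at once. Then $D_x$ has closed range and finite-dimensional kernel, and we set

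$$\nu_x=\dim\ker D_x \bmod 2.$$

The matrix $D_{x+1}$ is $D_x$ bordered by a column $v$ and a row $-v^T$. There are two cases.

- If $v=D_xu$, the old kernel survives and gains the vector $(-u,1)$, because $u^TD_xu=0$.
- Otherwise $v$ is not orthogonal to $\ker D_x$. The new kernel is then $\ker D_x\cap v^\perp$.

In both cases $\nu_{x+1}=1-\nu_x$.

The events $\{\|X_0\|<\infty,\ \nu_0=0\}$ and $\{\|X_0\|<\infty,\ \nu_0=1\}$ are thus invariant under the shift by two. By mixing, each has probability 0 or 1. At the self-dual point, the shift by one preserves P and exchanges these disjoint events. Both therefore have probability zero.

In a finite chain, Eq. (1) bounds the entropy below by $\frac{\ln2}{2}\sum M_{ab}^2$, summed over any fixed window of entries crossing the cut. Take the bulk limit and then enlarge the window. This proves (a). ∎

Part (a) implies that $\mathbb E(M^\infty_{0r})^2$ cannot be $O(r^{-2-\epsilon})$ for any ε > 0.

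Part (b) links entanglement to memory. Let R(r) be the least $R\ge r$ with $m_R\le c/(2r)$. Equations (1) and (3) give

$$\overline S(\ell)\ge\frac{\ln2}{2}\sum_{r=1}^{2\ell-1}Q(r)\ge\frac{c\ln2}{4}\sum_{r=1}^{2\ell-1}\frac1{R(r)}. \tag{4}$$

So if $m_R=O(1/R)$, the fastest decay allowed, then the entropy grows at least logarithmically.

***Application: Transitions of the Monitored Ising Chain —*** Put

$$\theta=\frac{16|J|+8\gamma_x}{\gamma_z},\qquad \theta^*=\frac{16|h|+8\gamma_z}{\gamma_x}.$$

**Theorem 3.** *(a) If θ < 1 and $\psi_0$ is a σᶻ product state, the mean entropy of the first ℓ spins is at most $\theta\ln2/(1-\theta)^3$, for all ℓ, L, t and h.*

*(b) Take any continuous path of parameters with positive rates, from $\theta\le1/5$ to $\theta^*\le1/5$. The mean half-line entropy of $M^\infty$ is infinite or discontinuous somewhere on the path.*

For example, fix J = h and $\gamma_z>16|J|$, and raise $\gamma_x$ from zero. The chain starts in the protocol of Ref. [3], obeys an area law on an interval of rates, and has unbounded entanglement at $\gamma_x=\gamma_z$. For arbitrary h and $\gamma_z>80|J|$, part (b) forces a transition at some finite $\gamma_x$.

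***Conclusions —*** We have derived an entanglement transition of the quantum-jump Ising chain directly from the Born rule. On the self-dual line the entropy is unbounded and subextensive at every rate.

Two questions remain open here. We obtain no unconditional growth law for the entropy, since the logarithm in Eq. (4) needs an upper bound on the memory. Our divergence also needs the second monitor, so we do not decide whether the weakly monitored chain with $\gamma_x=0$ is critical.

---

# Supplemental Material

We give (i) the limiting record, (ii) a bound on cutting the chain, (iii) purification and the proof of Theorem 1, (iv) the proof of Eq. (3), (v) the area law, and (vi) the stability of the index. Constants may depend on the parameters and on their subscripts, but never on L.

## I. Locality and Relaxation of the Record

The averaged Heisenberg evolution is generated by

$$\mathcal LO=i[H,O]+\sum_a\frac{\gamma_a}{4}(b_aOb_a-O).$$

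It preserves the normalized trace τ.

**Locality.** Let O be a local even operator, and let f be a function of the record in a window of duration R. Assume both have norm at most one. Put

$$\mathcal E(f,O)=\int d\omega\,f(\omega)K_\omega^\dagger OK_\omega,$$

where the integral covers the last R time units. Then

$$\mathbb E[f\langle O\rangle_t]=\langle\psi_0|e^{(t-R)\mathcal L}\mathcal E(f,O)|\psi_0\rangle.$$

Copy the jumps in the window to a local classical register. This makes $\mathcal E$ a local Lindblad evolution, and the Lieb–Robinson argument [11] applies as follows.

Let $\delta_d(s)$ be the change in operator norm, after time s, on including the bonds at distance d from the supports of f and O. These bonds act trivially on the evolution truncated at distance d−2. Duhamel's formula and contractivity give $\delta_d(s)\le C\int_0^s\delta_{d-1}$. Hence truncation at distance d costs at most

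$$\sum_{n\ge d}C\,(CR)^n/n!. \tag{S1}$$

In particular, $\mathcal E$ has an infinite-chain limit.

**Relaxation.** Consider a chain of N Majoranas. The span of monomials of even degree k, with 0 < k < N, is invariant under $\mathcal L$. Equip it with the inner product given by τ.

On this span $\mathcal L=\mathcal A-\mathcal D$, where $\mathcal A$ is antisymmetric and $\mathcal D\ge0$ is diagonal. Both have norm at most $C_k$. Each $b_a$ that anticommutes with a monomial contributes $\gamma_a/2$ to $\mathcal D$.

If $\gamma_x>0$, then $\mathcal D\ge\min(\gamma_x,\gamma_z)/2$. If $\gamma_x=0$, the kernel of $\mathcal D$ is spanned by strings $\sigma^z_S$, and

$$\mathcal A\sigma^z_S=-2iJ\sum_{(j,j+1)\in\partial S}\sigma^x_j\sigma^x_{j+1}\sigma^z_S.$$

The Pauli strings on the right are distinct for different (j, S), and lie outside the kernel. So $\mathcal A$ maps the kernel into its orthogonal complement, multiplying norms by at least $2|J|$.

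In either case, for a unit vector O, the function $g(s)=\mathcal D^{1/2}e^{s\mathcal L}O$ satisfies

$$\|g(0)\|+\|g'(0)\|\ge c_k,\qquad \|g''\|\le C_k.$$

Thus $\int_0^1\|g\|^2$ is bounded below. Since $\partial_s\|e^{s\mathcal L}O\|^2=-2\|g\|^2$, the semigroup decays exponentially, uniformly in N.

For a local O, Eq. (S1) lets us truncate to $N\le C_O(1+t)$. There are at most $N^k$ monomials, so passing to the operator norm costs only a power of t. Hence $e^{t\mathcal L}O\to\tau(O)$ in operator norm in the bulk limit.

**The limit.** It follows that, in the bulk limit,

$$\mathbb E[f\langle O\rangle_t]\longrightarrow\tau\big(\mathcal E(f,O)\big), \tag{S2}$$

uniformly in $\psi_0$ and f.

Taking O = 1 gives consistent laws on all windows, and these define P. Taking $O=i\chi_a\chi_b$ gives signed measures with densities bounded by one. The densities form a martingale as the window grows, and we call their limit $M^\infty_{ab}$. The matrix $M^\infty$ is a contraction, because M(t) is.

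Truncated evolutions of distant windows factorize under τ, which gives mixing. More precisely, there is a constant K with the following property. For R ≥ 1, windows of duration R at distance at least KR satisfy

$$|\mathbb Efg-\mathbb Ef\,\mathbb Eg|\le\tfrac14\qquad(|f|,|g|\le1). \tag{S3}$$

The construction commutes with shifts, since τ is shift invariant. This proves Theorem 1(b).

## II. Cutting the Chain

Adjoin static reference Majoranas $\eta_a$, and start from the state Ω with $i\chi_a\eta_a=1$. The averaged state of the chain is then maximally mixed at all times. The full covariance matrix $\widehat M$ is orthogonal. Call its chain block M, its reference block Y, and its off-diagonal block Θ.

**Lemma 1.** *Divide the chain into blocks of r spins by cutting q ≥ 1 bonds, the last block possibly shorter. For T ≥ 1 there is a block-diagonal contraction G with*

$$\mathbb E\|M(T)-G\|^2\le CqT.$$

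*Each full block of G is the same function of the record inside that block.*

*Proof.* Let $K_0^\epsilon$ be the Kraus operator with all terms and jumps on the cut bonds omitted, and with each remaining $n_a$ replaced by $n_a+\epsilon(1-n_a)$.

The vector $K_0^\epsilon\Omega$ is a nonzero polynomial in ε. After normalization it therefore has a limit as ε ↓ 0. This limit is a pure Gaussian state and a product over blocks. Let $\widehat G$ be its covariance matrix and G the chain block of $\widehat G$.

Let $\mathcal N$ count quasiparticles above this state. It equals a constant minus $\frac14\sum\widehat G_{ab}\,i\chi_a\chi_b$, with the reference modes included in the sum. In the true state, therefore,

$$\langle\mathcal N\rangle=\tfrac18\|\widehat M-\widehat G\|^2.$$

Expand $K_\omega=\sum_nK^{(n)}$ in a Dyson series in the cut terms of $H_{\rm eff}$. Let k be the number of jumps on cut bonds. Then $K^{(n)}$ is a superposition of cut evolutions with at most 2(n+k) Majoranas inserted.

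For ε > 0 all factors of the cut evolution are invertible Gaussian operators. Each inserted Majorana can be moved to the left, where it remains linear in the $\chi_a$ and creates at most one quasiparticle. Letting ε ↓ 0 shows that $K^{(n)}\Omega$ lies in the subspace $\mathcal N\le2(n+k)$.

The cut protocol preserves probability, and each insertion is bounded. Minkowski's inequality gives

$$\|K^{(n)}\Omega\|_{L^2(d\omega)}\le e^{CqT}(CqT)^n/n!.$$

Choose $n_0=\lceil C'qT\rceil$ so that the sum of these bounds over $n>n_0$, weighted by $\sqrt{2n}$, is at most one. The partial sum up to $n_0$ then has norm at most two. Hence

$$\big\|(\mathcal N-2k)_+^{1/2}K_\omega\Omega\big\|_{L^2(d\omega)}\le2\sqrt{2n_0}+1.$$

Since $\mathbb Ek\le\gamma_xqT$, we obtain $\mathbb E\langle\mathcal N\rangle\le CqT$. ∎

## III. Purification and the Stationary State

Keep the initial state Ω and define

$$\varrho_T=\frac{\mathbb E\|\Theta(T)\|^2}{2L}=1-\frac{\mathbb E\|M(T)\|^2}{2L}=1-\frac{\mathbb E\|Y(T)\|^2}{2L}.$$

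The matrix Y is a martingale, so $\varrho_T$ is nonincreasing. Tracking the entropy of a reference to study fermionic purification goes back to Ref. [2].

**Lemma 2.** $\lim_{T\to\infty}\limsup_{L\to\infty}\varrho_T=0$.

*Proof.* **Step 1: local correlations with the reference.** For a local even operator O of the chain, define the matrix

$$c(O)_{ij}=\langle O\,i\eta_i\eta_j\rangle-\langle O\rangle Y_{ij}\qquad(i\ne j).$$

Write $p_a=\langle n_a\rangle$. Wick's theorem gives three bounds.

- $\|c(O)\|\le C_O$, since c(O) is a bounded combination of wedge products of rows of Θ.
- $\sum_a|\langle n_aOn_a\rangle-p_a\langle O\rangle|\le C_O$. Away from the support of O, each term is bounded by products $|M_{ba}M_{b',a+1}|$ with b and b′ in the support. Cauchy–Schwarz bounds their sum.
- $\|c(n_a)\|\le3p_a$. Indeed, a jump changes Y by $c(n_a)/p_a$, which has rank at most two and operator norm at most two. The same holds for $1-n_a$.

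By the product rule for jump processes, c(O) has drift

$$c(\mathcal LO)-\sum_a\gamma_a\big(\langle n_aOn_a\rangle-p_a\langle O\rangle\big)\frac{c(n_a)}{p_a}.$$

The three bounds show that its norm is at most $C_O$. Let $\Delta_a$ denote the change at a jump on bond $a$. Itô's formula for $\|c(O)\|^2$ gives

$$\mathbb E\int_0^{T'}\sum_a\gamma_ap_a\|\Delta_ac(O)\|^2\,ds\le C_O\Big(1+\mathbb E\int_0^{T'}\|c(O)\|\,ds\Big). \tag{S4}$$

Fix r. Let [·] denote the average over trajectories, over times in [0, T′], and over the full blocks A of r spins. For a pattern S of odd bonds in a block, put $n_S=\prod_{a\in S}n_a$. We claim that

$$[\,\|c(n_S)\|\,]\to0\quad\text{as }T'\to\infty,\text{ uniformly in }L. \tag{S5}$$

For |S| = 1 this follows from the quadratic variation of Y:

$$\mathbb E\int_0^{T'}\sum_a\gamma_a\frac{\|c(n_a)\|^2}{p_a}\,ds\le2L.$$

For an odd bond $a\notin S$, direct computation gives

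$$c(n_Sn_a)=p_a\big(c(n_S)+\Delta_ac(n_S)\big)+\frac{\langle n_Sn_a\rangle}{p_a}\,c(n_a).$$

The last coefficient is at most one. Equation (S4) and Cauchy–Schwarz control the $\Delta_a$ term, so (S5) follows by induction on |S|.

**Step 2: a complete measurement of one block.** Imagine measuring every σᶻ in A. Denote the projectors by $\Pi_z$, their probabilities by $p_z$, and the resulting reference blocks by $Y^z$. Put

$$g_A=\sum_zp_z\|Y^z-Y\|^2.$$

The third bound of Step 1 gives $\|Y^z-Y\|\le3r$. Also $p_z(Y^z-Y)=c(\Pi_z)$, and each $\Pi_z$ is a linear combination of the $n_S$. Thus $g_A\le C_r\sum_S\|c(n_S)\|$, and $[g_A]\to0$ by (S5).

Next we bound $g_A$ from below. For a set Z of Majoranas, put

$$V(Z)=|Z|-\|\widehat M_{ZZ}\|^2=\|\widehat M_{ZZ^c}\|^2.$$

Let B be the rest of the chain. After the measurement A decouples, so $V^z({\rm ref})=V^z(B)$. Moreover $\sum_zp_zV^z(B)\le V(B)$ by convexity. Writing $\Theta_A$ for the rows of Θ in A, we get

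$$\begin{aligned}
g_A&=V({\rm ref})-\sum_zp_zV^z({\rm ref})\\
&\ge V({\rm ref})-V(B)\\
&=\|\Theta_A\|^2-\|M_{AB}\|^2=2\|\Theta_A\|^2-V(A).
\end{aligned}\tag{S6}$$

**Step 3: comparison of two times.** Let s ≥ T. The conditional expectation of M(s), given only the record in [s−T, s], has the law of M(T). By Jensen's inequality, $\mathbb EV(A)$ at time s is at most its value at time T.

At time T, Lemma 1 bounds the part of M outside the diagonal blocks. Hence

$$\sum_A\mathbb EV(A)\le2L\varrho_T+CTL/r.$$

Sum (S6) over the full blocks to obtain

$$2\varrho_s\le\varrho_T+\frac{CT}{r}+\frac{2r}{L}+\frac1{2L}\sum_A\mathbb Eg_A(s).$$

Average over $s\in[T,T']$, using $\varrho_s\ge\varrho_{T'}$. Then send L, T′, r and T to infinity, in that order. The limit ϱ in the lemma satisfies $2\varrho\le\varrho$, so it vanishes. ∎

**Proof of Theorem 1(a,c).** Fix ε > 0. By the two lemmas, we can choose T and then r so that, for large L,

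$$\mathbb E\operatorname{tr}\big(M(T)^TG\big)\ge2L(1-\epsilon).$$

Each block's contribution is a sum of terms $\tau(\mathcal E(f,O))$. By locality, it converges to its value under P as the block moves away from the ends. Thus

$$\mathbb E\operatorname{tr}\big((M^\infty_{AA})^TG_{AA}\big)\ge2r(1-\epsilon).$$

Since $\|G_{AA}\|^2\le2r$, Cauchy–Schwarz gives $\mathbb E\|M^\infty_{AA}\|^2\ge2r(1-\epsilon)^2$.

The law has period two and ε is arbitrary. So every row of $M^\infty$ has norm one almost surely. An antisymmetric contraction with unit rows is orthogonal.

Now take any initial state. Let F be the vector of conditional expectations appearing in Eq. (2) for row $a$, evaluated on the finite chain's record. Equation (S2) gives, in the bulk limit,

$$\mathbb E\|M_{a\cdot}(t)-F\|^2=1-2\,\mathbb E\,M_{a\cdot}(t)\cdot F+\mathbb E\|F\|^2\longrightarrow1-\mathbb E\|F\|^2\le m_R.$$

The same bound holds for $M^\infty$. Letting R → ∞ proves (a).

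Finally, the weight of a row beyond distance R has mean at most $m_R$. So $\mathbb E\|X\|^2=o(\ell)$ for an interval of ℓ spins. Equation (1) gives $S\le\frac{\ln2}{2}\sqrt{2\ell}\,\|X\|$, which proves (c). ∎

## IV. Algebraic Memory at the Self-Dual Point

We prove Eq. (3), writing M for $M^\infty$. The argument is a local form of Kitaev's Pfaffian sign [10]. Its use of odd width is analogous to the escape bound of Kozma and Sidoravicius [12].

For real antisymmetric A and V, with V of finite rank, we use the standard identity

$$\det(1+AV)={\rm pf}(A,V)^2.$$

Here pf is the polynomial normalized by ${\rm pf}(A,0)=1$. It depends only on the compression of A to the range of V, and it is multiplicative under direct sums.

**An exact sign.** Let $I=(x,x']$ have odd length between (K+5)R and (K+7)R, with K as in (S3). Let s be the diagonal matrix equal to −1 on I and +1 elsewhere. Put $V_0=sMs-M$.

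The operator $U=1+M^TV_0=M^TsMs$ is orthogonal. Its eigenspace with eigenvalue −1 is $\ker M_{II}\oplus\ker M_{I^cI^c}$. These two kernels have the same dimension k, namely the number of unit singular values of $M_{II^c}$. Since |I| is odd, k is odd.

For $0\le u\le1$, it follows that

$${\rm pf}(M^T,uV_0)^2=\det(1-u+uU)=(1-2u)^{2k}\times(\text{a positive factor}).$$

The Pfaffian changes sign exactly once, so ${\rm pf}(M^T,V_0)<0$.

**Local approximations.** Let $W_x=(x-r,x+r]$. Let $G_x$ be the conditional expectation of $M_{W_xW_x}$, given the record within distance 2R of x during the last R time units. Let $V_x$ be −2 times the part of $G_x$ that crosses the cut x. Define

$$\sigma_x=\operatorname{sign}{\rm pf}(G_x^T,V_x),\qquad \operatorname{sign}0=1,$$

and define the same objects at x′.

Self-duality gives $\mathbb E\sigma_x=\mathbb E\sigma_{x'}$. By (S3), $\mathbb E\sigma_x\sigma_{x'}\ge-1/4$, so

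$$P(\sigma_x\sigma_{x'}=-1)\le\tfrac58. \tag{S7}$$

Put $V=V_x\oplus V_{x'}$. Let A be $M^T$ with its block on $W_x\cup W_{x'}$ replaced by $G_x^T\oplus G_{x'}^T$. Then ${\rm pf}(A,V)$ is the product of the two local Pfaffians.

Conditioning changes 4r rows, each with mean squared error at most $m_R$. Every other entry that we changed links sites more than r apart. Hence

$$\mathbb E\big(\|A-M^T\|^2+\|V-V_0\|^2\big)\le C\big(R\,Q(r)+r\,m_R\big). \tag{S8}$$

Suppose both errors are at most 1/5, and interpolate linearly from $(M^T,V_0)$ to (A, V). The operator 1+AV stays within $\frac15(2+\frac15)+\frac15<1$ of U in operator norm, so it stays invertible. The Pfaffian keeps its sign, and $\sigma_x\sigma_{x'}=-1$.

By (S7), one of the errors therefore exceeds 1/5 with probability at least 3/8. The left side of (S8) is then at least 3/200, which proves Eq. (3). Taking r = R and using $Q(R)\le m_R$ gives $m_R\ge c/(2R)$. ∎

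## V. Area Law at Strong Monitoring

We use a path expansion in the spirit of Fisher's self-avoiding-walk bound [13]. Let $a$ and $b$ belong to different spins j and k, and write $\psi_\omega=K_\omega\psi_0$. In the σᶻ basis,

$$\mathbb E|M_{ab}|\le\int d\omega\sum_z|\psi_\omega(z)\psi_\omega(z^{jk})|,$$

where $z^{jk}$ is z with spins j and k flipped. We expand the two amplitudes in spin histories, viewed as two copies with a common record.

Write ξ for σˣσˣ on a bond. Between jumps, the bond contributes $(iJ-\gamma_x/4)\xi-\gamma_x/4$ to each copy's generator. A bond jump acts on the two copies as

$$\tfrac14(1\otimes1+\xi\otimes\xi)+\tfrac14(\xi\otimes1+1\otimes\xi).$$

Call a flip in exactly one copy a *vertex*. Its absolute weight per bond, copy and unit time is at most $\kappa=|J|+\gamma_x/2$.

Call a maximal time interval on which a spin differs between the copies a *segment*. Each vertex is an endpoint of exactly one segment on each of its two spins. The only other endpoints are (j,t) and (k,t). There is thus a unique path π of segments joining these two points, with at least |j−k| vertices.

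Fix π, including its vertices, and sum over everything else. Along a segment of π:

- no further vertex touches the spin;
- exactly one copy has σᶻ = +1, so on-site jumps vanish and the on-site damping is $e^{-\gamma_zs/2}$ over a duration s;
- adjacent bonds retain only their constant damping and the terms $1\otimes1$ and $\xi\otimes\xi$.

Extract the factor $e^{-\gamma_z|\pi|/2}$, where |π| is the total duration of the path. What remains is described by a modified protocol for each copy.

In that protocol, the spin's monitor is off during each segment. Its adjacent bonds undergo only recorded unitary jumps 1 and ξ, each at rate $\gamma_x/4$. Its σᶻ is measured at the start of the segment, and the vertices of π act as fixed unitary flips.

Both modified protocols preserve probability. Their amplitudes are paired with equal jump records and opposite outcomes of the added measurements. By Cauchy–Schwarz, the sum of the absolute products over all records and z is at most one.

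It remains to sum over paths. Each vertex has two choices of bond and two of copy. The segment before it integrates to at most $2/\gamma_z$ and has two time directions, except for the first segment, which has one. The last segment has weight at most one.

Paths with n vertices therefore contribute at most $\frac12(16\kappa/\gamma_z)^n=\frac12\theta^n$, and

$$\mathbb E|M_{ab}|\le\frac{\theta^{|j-k|}}{2(1-\theta)}.$$

At most 4d entries crossing a cut link spins at distance d. Hence

$$\mathbb E\sum_{a\le2\ell<b}|M_{ab}|\le\frac{2\theta}{(1-\theta)^3}. \tag{S9}$$

This sum dominates the trace norm of X, so Eq. (1) proves Theorem 3(a). ∎

## VI. Stability of the Index

Suppose the mean half-line entropy $\overline S_\infty$ is finite and continuous on the whole path. Then $X=X_0$ has finite norm almost surely. By mixing, $\nu_0$ is deterministic at each point of the path.

On an eigenspace of $XX^T$ with eigenvalue in (0,1), the matrix $D_0$ is antisymmetric and invertible. Such an eigenspace has even dimension. The eigenspace with eigenvalue 1 is $\ker D_0$. Therefore

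$$\nu_0=\alpha(X),\qquad \alpha(X):=\sum_k(-1)^{k-1}s_k(X)^2.$$

We show that $\mathbb E\alpha(X)$ is continuous along the path.

On a fixed window, the measures in (S2) depend continuously on the parameters in total variation. This holds on every truncated chain, and (S1) is uniform on the path. So the laws of the local conditional expectations are continuous, and so is $m_R$. By Dini's theorem, $m_R\to0$ uniformly.

Let $X^{(n)}$ be the n×n corner of X adjacent to the cut. The uniform approximation just obtained shows that its law is continuous in the parameters.

The singular values of $X^{(n)}$ increase to those of X. Thus the continuous functions $\overline S^{(n)}=\mathbb E\sum_k\varphi(s_k(X^{(n)})^2)$ increase to $\overline S_\infty$. Dini's theorem makes this convergence uniform. By Eq. (1),

$$\mathbb E|\alpha(X)-\alpha(X^{(n)})|\le\mathbb E\big(\|X\|^2-\|X^{(n)}\|^2\big)\le4\big(\overline S_\infty-\overline S^{(n)}\big).$$

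So $\nu_0$ is a uniform limit of continuous functions. It takes values in {0,1}, and is therefore constant.

When θ ≤ 1/5, Eq. (S9) and Theorem 1(a) give $\mathbb E\|X_0\|^2<1$. This forces $\nu_0=0$. When $\theta^*\le1/5$, duality gives $\nu_1=0$, and hence $\nu_0=1$. This contradiction proves Theorem 3(b). ∎
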